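\documentclass[12pt]{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\sB}{\mathsf B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\CFB}{C_{\mathrm{FB}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}

\title{Convexity of Gaussian Feedback Capacity in the Noise Covariance:\\ A Minkowski Inequality and Worst-Case Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
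\maketitle

\begin{abstract}
Chen and Yanagi conjectured in 2006 that the $n$-block feedback capacity $C_n(P,K)$ of a Gaussian channel with power $P$ is a convex function of the noise covariance $K$. We prove the conjecture for every $n$, in the stronger form that $Pe^{-2C_n(P,K)}$ is superadditive in $(P,K)$. The exponent $2$ cannot be increased, and the limit $P\to\infty$ is Minkowski's determinant inequality. The proof adapts an idea of Su, Xu and Han: the feedback-independent input is the defect of a contraction, and replacing that contraction by an inner function gives a scheme whose rate does not depend on the noise. The result extends to stationary noise, vector channels, intersymbol interference and delayed feedback. We then study the worst stationary Gaussian noise with prescribed covariances up to lag $p$. Without feedback, the maximum-entropy noise is the worst at all large powers. With feedback, unless it is white, it is the worst for at most $2^p-1$ values of the power, and never when $p=1$. For $p=1$ and large power, we determine the unique worst spectrum, which is autoregressive of order two.
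\end{abstract}

\section{Introduction}\label{sec:intro}
Let a message $M$ be sent over the real channel
\begin{equation}\label{eq:channel}
Y_i=X_i(M,Y_1^{i-1})+Z_i,\qquad i=1,\ldots,n,
\end{equation}
where the noise $(Z_1,\ldots,Z_n)$ is a centered Gaussian vector, independent of $M$, with covariance $K\succ0$. The expected input energy may not exceed $nP$. Write $C_n(P,K)$ for the $n$-block feedback capacity of Cover and Pombra~\cite{CP}, in nats per channel use.

Without feedback, capacity is concave in the power and convex in the noise covariance. The second property is the basis of the theory of worst-case noise~\cite{DC}. With feedback, concavity in $P$ is known~\cite{YCY,CY}. For the noise, Chen and Yanagi~\cite{CY} obtained only a ``convex-like'' inequality: given $0<\alpha<1$, there \emph{exist} powers with $\alpha P_1+(1-\alpha)P_2=P$ and
$$
C_n\bigl(P,\alpha K_1+(1-\alpha)K_2\bigr)\le\alpha C_n(P_1,K_1)+(1-\alpha)C_n(P_2,K_2).
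$$
They conjectured that one can take $P_1=P_2=P$, that is,
\begin{equation}\label{eq:conj}
C_n\bigl(P,\alpha K_1+(1-\alpha)K_2\bigr)\le\alpha C_n(P,K_1)+(1-\alpha)C_n(P,K_2).
\end{equation}
Partial answers under additional hypotheses appear in~\cite{YYC,YY}. To our knowledge, the general case has remained open. The obstacle is that a feedback input contains a filtered copy of the noise. Changing $K$ therefore changes both the rate of a scheme and the power it consumes.

We prove \eqref{eq:conj} by separating these two effects. The paper makes three contributions.
\begin{enumerate}
\item[1)] \emph{A filter-only formula at finite blocklength (Section~\ref{sec:filter}):} For an arbitrary covariance $K$, we express $C_n(P,K)$ as a maximum over analytic matrix functions (Theorem~\ref{thm:filter}). The objective does not involve $K$, and the constraint is linear in $K$.
\item[2)] \emph{A Minkowski inequality and the convexity conjecture (Section~\ref{sec:main}):} We show that $Pe^{-2C_n(P,K)}$ is superadditive, which implies \eqref{eq:conj}, and that $C_n$ is jointly convex in $(\log P,K)$ (Theorem~\ref{thm:main}). The same holds for stationary noise (Corollary~\ref{co:stationary}) and for general linear channels and feedback patterns (Proposition~\ref{pr:general}).
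\item[3)] \emph{Worst-case noise (Sections~\ref{sec:worst} and~\ref{sec:example}):} Diggavi and Cover~\cite{DC} showed that, without feedback, the maximum-entropy noise is the worst under covariance constraints once the power is large. We show that this fails with feedback (Theorem~\ref{thm:maxent}), and we find the worst noise under a lag-one constraint at large power (Proposition~\ref{pr:example}).
\end{enumerate}

The central idea is taken from Su, Xu and Han~\cite[Lemma~3.2 and Proposition~3.3]{SXH}. For scalar stationary channels, they write the independent input spectrum as the defect of a Schur function. They then replace that function by finite Blaschke products with the same value at the origin, and so prove the filter-only formula stated by Kim~\cite{Kim}. They do not study how capacity varies with the noise. We apply their replacement to a single block, which has no stationarity, by introducing an auxiliary variable $z$. The inner function we use is a matrix M\"obius transformation, a classical device for writing a contraction as an average of unitaries~\cite{Harris}. A second ingredient, subharmonicity in a complex feedback gain, controls the effect of rescaling the power.

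Section~\ref{sub:model} fixes the notation and Section~\ref{sub:prelim} states the results we quote. Section~\ref{sec:conclusion} lists what remains open. Two technical proofs are given in Appendices~\ref{app:general} and~\ref{app:stability}.

\subsection{Channel Model and Variational Formulation}\label{sub:model}
A \emph{pair} $(K_V,B)$ consists of real $n\times n$ matrices, with $K_V\succeq0$ and $B$ strictly lower triangular. It describes the input $X=V+BZ$, where $V$ is independent of $Z$ and has covariance $K_V$. The input and output covariances are
$$
K_X=K_V+BKB^{\top},\qquad K_Y=K_V+(I+B)K(I+B)^{\top}.
$$
The Cover--Pombra capacity~\cite{CP} is
\begin{equation}\label{eq:CP}
C_n(P,K)=\max\Bigl\{\frac1{2n}\log\frac{\det K_Y}{\det K}\ :\ \tr K_X\le nP\Bigr\}.
\end{equation}
The feasible set is compact, so the maximum is attained. Adding $\varepsilon I$ to $K_V$ increases $\det K_Y$. Hence $C_n$ is strictly increasing in $P$, and every maximizer has $\tr K_X=nP$. Also, $C_n(cP,cK)=C_n(P,K)$ for $c>0$.

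Let $\D$ be the open unit disk, $\T$ the unit circle, and $\mu$ normalized arc length on $\T$. All integrals are over $\T$. A \emph{spectrum} is an even function $S\ge0$ on $\T$ such that $S$ and $\log S$ are integrable. Let $K_n(S)$ be its $n\times n$ Toeplitz covariance matrix. The feedback capacity of the stationary channel is~\cite{CP,Kim}
\begin{equation}\label{eq:limit}
\CFB(P,S)=\lim_{n\to\infty}C_n(P,K_n(S)).
\end{equation}
This function of $P$ is concave, nondecreasing and unbounded, and therefore strictly increasing.

\subsection{Preliminaries}\label{sub:prelim}
For a matrix $M$, we write $M^*$ for the conjugate transpose and $\re M=(M+\overline M)/2$ for the entrywise real part. If $M$ is Hermitian and positive semidefinite, then so are $\overline M$ and $\re M$. The function $\log\det$ is concave on such matrices, with value $-\infty$ at singular ones.

We use two standard facts about subharmonic functions~\cite[Theorems~2.4.8 and~2.6.8]{Ransford}. First, let $v(t,z)$ be upper semicontinuous on $\mathbb C\times\T$ and subharmonic in $t$. Then $\int v(t,z)\,d\mu(z)$ is subharmonic. Second, if $u\not\equiv-\infty$ is subharmonic on $\mathbb C$, then $\max_{|t|=r}u(t)$ is a nondecreasing convex function of $\log r$.

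The rest of this subsection is needed only in Sections~\ref{sec:worst} and~\ref{sec:example}. A function in $L^1(\T)$ is \emph{causal} if its Fourier coefficients of negative index vanish. A \emph{filter} is a function $B$ in the Hardy space $\mathcal H^2$ with real Taylor coefficients and $B(0)=0$. Kim~\cite[Theorem~3.2]{Kim} proved that
\begin{equation}\label{eq:Kim}
\CFB(P,S)=\sup\Bigl\{\frac12\int\log\frac{S_V+|1+B|^2S}{S}\,d\mu\ :\ \int(S_V+|B|^2S)\,d\mu\le P\Bigr\},
\end{equation}
where $S_V\ge0$ is even and $B$ is a filter. When $S_V=0$, the objective is $\int\log|1+B|\,d\mu$, which we call the rate of $B$.

\begin{lem}[{\cite[Theorem~3.1, Corollary~2.5 and Lemma~1.2]{SXH}}]\label{lem:known}
Let $S$ be a spectrum and let $P>0$.
\begin{enumerate}[(i)]
\item The supremum in \eqref{eq:Kim} is unchanged if $S_V=0$ and $B$ is a polynomial.
\item If $S$ is rational, nonconstant and bounded away from zero, then \eqref{eq:Kim} has exactly one maximizer, and it has the form $(0,B)$. Moreover, $|1+B|^2S$ is bounded away from zero, and $(|B|^2+\overline B)S$ is causal.
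\end{enumerate}
\end{lem}
The last sentence of (ii) goes back to~\cite[Proposition~4.2]{Kim}. We call the filter in (ii) the \emph{optimal filter}.

\section{A Filter-Only Formula at Finite Blocklength}\label{sec:filter}
A \emph{matrix filter} is a function $\sB$ with values in $\mathbb C^{n\times n}$, analytic in a neighborhood of $\overline\D$, such that $\sB(0)$ is strictly lower triangular. One may think of $z$ as a delay of one block, so that the higher Taylor coefficients act on the noise of earlier independent blocks. The proofs do not rely on this interpretation. Define
\begin{equation}\label{eq:RP}
\cR(\sB)=\frac1n\int\log|\det(I+\sB)|\,d\mu,\qquad
\cP(\sB,K)=\frac1n\int\tr(\sB K\sB^*)\,d\mu.
\end{equation}
The rate $\cR(\sB)$ does not involve $K$, and the power $\cP(\sB,K)$ is linear in $K$.

\begin{thm}\label{thm:filter}
For every $P>0$ and $K\succ0$,
$$
C_n(P,K)=\max\{\cR(\sB):\ \cP(\sB,K)\le P\},
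$$
where $\sB$ ranges over matrix filters. The maximum is attained with $\cP(\sB,K)=P$.
\end{thm}

There are two directions to prove. Lemma~\ref{lem:lift} turns a pair into a matrix filter with the same rate and power. Lemma~\ref{lem:average} turns a matrix filter into a pair, for any noise covariance.

\begin{lem}\label{lem:lift}
For every $K\succ0$ and every pair $(K_V,B)$, there is a matrix filter $\sB$ with $\sB(0)=B$ and
\begin{equation}\label{eq:lift}
(I+\sB)K(I+\sB)^*=K_Y\ \text{ on }\T,\qquad \int\sB K\sB^*\,d\mu=K_X.
\end{equation}
\end{lem}

\begin{proof}
Since $I+B$ is invertible, $K_Y\succ0$. Put $H=K^{1/2}$, $G=K_Y^{1/2}$ and $\phi=G^{-1}(I+B)H$. Then
$$
K_V=G(I-\phi\phi^{\top})G.
$$
Thus $\phi$ is a contraction, and $K_V$ is determined by its defect. Take a singular value decomposition $\phi=U_1\diag(s_j)U_2^{\top}$, with $0\le s_j\le1$, and define
\begin{equation}\label{eq:Theta}
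\Theta(z)=U_1\diag(\theta_j(z))U_2^{\top},\qquad
\theta_j(z)=\begin{cases}\dfrac{s_j+z}{1+s_jz},&s_j<1,\\[8pt] 1,&s_j=1.\end{cases}
\end{equation}
The function $\Theta$ is analytic near $\overline\D$, it is unitary on $\T$, and $\Theta(0)=\phi$. Set
$$
\sB(z)=G\Theta(z)H^{-1}-I.
$$
Then $\sB(0)=B$. On $\T$, we have $(I+\sB)K(I+\sB)^*=G\Theta\Theta^*G=K_Y$. Expanding this identity gives
$$
\sB K\sB^*=K_Y-K-\sB K-K\sB^*.
$$
Since $\int\sB\,d\mu=B$, the integral of the right side is $K_Y-K-BK-KB^{\top}=K_X$.
\end{proof}

\begin{lem}\label{lem:average}
If $\sB$ is a matrix filter, $K\succ0$ and $\cP(\sB,K)\le P$, then $\cR(\sB)\le C_n(P,K)$.
\end{lem}

\begin{proof}
Define a pair by
$$
B=\re\sB(0),\qquad K_V=\re\int(\sB-B)K(\sB-B)^*\,d\mu\succeq0.
$$
The matrix $\int(\sB-B)\,d\mu=\sB(0)-B$ is purely imaginary. So when we write $\sB=B+(\sB-B)$ and expand, the cross terms have zero real part. This gives
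$$
K_X=\re\int\sB K\sB^*\,d\mu,\qquad K_Y=\re\int M\,d\mu,\qquad\text{where }M=(I+\sB)K(I+\sB)^*.
$$
The first identity yields $\tr K_X=n\cP(\sB,K)\le nP$. The second exhibits $K_Y$ as an average of the matrices $M(z)$ and $\overline{M(z)}$, which have equal determinants. By concavity of $\log\det$,
$$
\log\det K_Y\ge\int\log\det M\,d\mu=\log\det K+2n\cR(\sB).
$$
The claim now follows from \eqref{eq:CP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filter}]
Apply Lemma~\ref{lem:lift} to a maximizer of \eqref{eq:CP}. Take determinants in the first identity of \eqref{eq:lift} and traces in the second. This gives $\cR(\sB)=C_n(P,K)$ and $\cP(\sB,K)=P$. By Lemma~\ref{lem:average}, no feasible matrix filter has a larger rate.
\end{proof}

\section{The Minkowski Inequality and Convexity}\label{sec:main}
Define
$$
D_n(P,K)=Pe^{-2C_n(P,K)}.
$$
This is the distortion--rate function of a Gaussian source of variance $P$, evaluated at the feedback capacity.

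\begin{thm}\label{thm:main}
Let $n\ge1$.
\begin{enumerate}[(i)]
\item For all $P_1,P_2>0$ and $K_1,K_2\succ0$,
\begin{equation}\label{eq:Mink}
D_n(P_1+P_2,K_1+K_2)\ge D_n(P_1,K_1)+D_n(P_2,K_2).
\end{equation}
\item For every $P>0$, the function $K\mapsto e^{-2C_n(P,K)}$ is concave. Consequently, the Chen--Yanagi inequality \eqref{eq:conj} holds.
\item The function $(s,K)\mapsto C_n(e^s,K)$ is jointly convex.
\end{enumerate}
\end{thm}

The optimal matrix filter for $K$ keeps its rate under any other covariance $K'$, but it may then use too much or too little power. Lemma~\ref{lem:scale} describes what happens to the rate when the filter is rescaled to correct this. Proposition~\ref{pr:support} turns that description into a lower bound on $C_n$ that is exact at a prescribed point. All three parts of the theorem follow from this bound.

\subsection{Complex Rescaling and Supporting Functions}
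\begin{lem}\label{lem:scale}
For every matrix filter $\sB$ there is $a\in[0,1]$ with the following property: for each $r>0$, some $t\in\mathbb C$ with $|t|=r$ satisfies
$$
\cR(t\sB)\ge\cR(\sB)+a\log r.
$$
\end{lem}

\begin{proof}
For fixed $z$, the function $t\mapsto\det(I+t\sB(z))$ is a polynomial, so the logarithm of its modulus is subharmonic. This logarithm is also upper semicontinuous in $(t,z)$. Hence $u(t)=\cR(t\sB)$ is subharmonic on $\mathbb C$, with $u(0)=0$. It follows that
$$
\Phi(\tau)=\max_{|t|=e^\tau}u(t)
$$
is finite, nondecreasing and convex on $\R$. Let $a\ge0$ be a subgradient of $\Phi$ at $0$. Then
\begin{equation}\label{eq:Phi}
\Phi(\tau)\ge\Phi(0)+a\tau\ge\cR(\sB)+a\tau\qquad\text{for all }\tau\in\R.
\end{equation}
On the other hand, $\Phi(\tau)\le\log(1+e^\tau\max_\T\|\sB\|)$, where $\|\cdot\|$ is the operator norm. Letting $\tau\to\infty$ shows that $a\le1$. Finally, take $\tau=\log r$ in \eqref{eq:Phi}.
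\end{proof}

The phase of $t$ cannot be chosen in advance. This is why matrix filters were allowed to be complex.

\begin{pr}\label{pr:support}
For every $P>0$ and $K\succ0$, there are $a\in[0,1]$ and a real matrix $W\succeq0$ with $\tr(WK)=P$ such that
\begin{equation}\label{eq:support}
C_n(P',K')\ge C_n(P,K)+\frac a2\log\frac{P'}{\tr(WK')}
\end{equation}
for all $P'>0$ and $K'\succ0$.
\end{pr}

\begin{proof}
By Theorem~\ref{thm:filter}, there is a matrix filter with $\cR(\sB)=C_n(P,K)$ and $\cP(\sB,K)=P$. Put
$$
W=\frac1n\re\int\sB^*\sB\,d\mu.
$$
Then $\cP(\sB,K')=\tr(WK')$ for every $K'$. In particular $W\ne0$, so this trace is positive for all $K'\succ0$.

Let $a$ be as in Lemma~\ref{lem:scale}. Given $(P',K')$, set $r^2=P'/\tr(WK')$ and choose $t$ as in that lemma. Then $t\sB$ is a matrix filter with $\cP(t\sB,K')=P'$. Lemma~\ref{lem:average} gives
$$
C_n(P',K')\ge\cR(t\sB)\ge C_n(P,K)+a\log r,
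$$
which is \eqref{eq:support}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
For (i), apply Proposition~\ref{pr:support} at $P=P_1+P_2$ and $K=K_1+K_2$. Since $a\in[0,1]$, the weighted arithmetic--geometric mean inequality gives, for $i=1,2$,
$$
D_n(P_i,K_i)\le e^{-2C_n(P,K)}P_i^{1-a}\tr(WK_i)^a
\le e^{-2C_n(P,K)}\bigl((1-a)P_i+a\tr(WK_i)\bigr).
$$
Add the two inequalities and use $\tr(WK)=P$. The right sides sum to $D_n(P,K)$.

For (ii), apply (i) to $(\alpha P,\alpha K_1)$ and $((1-\alpha)P,(1-\alpha)K_2)$. The function $D_n$ is homogeneous of degree one, so dividing by $P$ yields
\begin{equation}\label{eq:concave}
e^{-2C_n(P,\alpha K_1+(1-\alpha)K_2)}\ge\alpha e^{-2C_n(P,K_1)}+(1-\alpha)e^{-2C_n(P,K_2)}.
\end{equation}
By convexity of the exponential, the right side is at least
$$
\exp\bigl(-2\alpha C_n(P,K_1)-2(1-\alpha)C_n(P,K_2)\bigr).
$$
This proves \eqref{eq:conj}.

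For (iii), the right side of \eqref{eq:support} is convex in $(\log P',K')$, and equality holds at $(P',K')=(P,K)$. Thus $C_n$ is a pointwise maximum of convex functions of $(\log P',K')$.
\end{proof}

\begin{remark}\label{rem:sharp}
Theorem~\ref{thm:main} can be compared with known facts as follows.
\begin{itemize}
\item \emph{The exponent is optimal.} For $K=NI$, feedback does not help, and $e^{-\gamma C_n}=(N/(P+N))^{\gamma/2}$. If $\gamma>2$, this function of $N$ is strictly convex near $0$. So $2$ cannot be replaced by a larger constant in \eqref{eq:concave}.
\item \emph{Relation to Minkowski's inequality.} The pair $(PI,0)$ gives $\det K_Y\ge P^n$. Every feasible pair satisfies
$$
(\det K_Y)^{1/n}\le\frac{\tr K_Y}{n}\le\Bigl(\sqrt P+\sqrt{\tr K/n}\Bigr)^2.
$$
Hence $D_n(P,K)\to(\det K)^{1/n}$ as $P\to\infty$. In this limit, \eqref{eq:Mink} becomes $\det(K_1+K_2)^{1/n}\ge(\det K_1)^{1/n}+(\det K_2)^{1/n}$.
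\item \emph{Dependence on the power.} The capacity is concave in $P$ by~\cite{YCY,CY}, and convex in $\log P$ by (iii). Its one-sided derivatives in $P$ therefore agree. So it is continuously differentiable in $P$, and $P\,\partial C_n/\partial P$ is nondecreasing.
\end{itemize}
\end{remark}

\subsection{Stationary Noise and General Linear Channels}
\begin{co}\label{co:stationary}
All three statements of Theorem~\ref{thm:main} hold with $\CFB(P,S)$ in place of $C_n(P,K)$, where $S$ ranges over spectra. In particular, $\CFB(P,S)$ is convex in $S$.
\end{co}

\begin{proof}
Spectra form a convex cone, and $K_n(S)$ is linear in $S$. Apply Theorem~\ref{thm:main} and pass to the limit in \eqref{eq:limit}.
\end{proof}

The argument does not depend on the particular feedback pattern. Fix a nonzero real $n\times m$ channel matrix $\Lambda$ and a linear space $\mathcal L$ of real $m\times n$ matrices. Define $C_{\Lambda,\mathcal L}(P,K)$ by \eqref{eq:CP}, where now $K_V\succeq0$ is $m\times m$, $B\in\mathcal L$, and
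$$
K_X=K_V+BKB^{\top},\qquad K_Y=\Lambda K_V\Lambda^{\top}+(I+\Lambda B)K(I+\Lambda B)^{\top}.
$$
Up to normalization, suitable choices of $(\Lambda,\mathcal L)$ give the Cover--Pombra problem for multiple antennas~\cite{SKH}, for intersymbol interference, and for delayed feedback.

\begin{pr}\label{pr:general}
Theorem~\ref{thm:main} holds with $C_{\Lambda,\mathcal L}$ in place of $C_n$.
\end{pr}

The proof is in Appendix~\ref{app:general}.

\section{Worst-Case Noise under Covariance Constraints}\label{sec:worst}
By Corollary~\ref{co:stationary}, minimizing the feedback capacity over a convex set of spectra is a convex problem. We now examine the constraint set of Diggavi and Cover~\cite{DC}.

Fix $p\ge1$. For a spectrum $S$, let $\mathcal S_p(S)$ be the set of spectra whose Fourier coefficients agree with those of $S$ for $|k|\le p$. By Burg's theorem, the member of this set with the largest entropy rate has the form
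\begin{equation}\label{eq:AR}
S=\frac{\sigma^2}{|A|^2},
\end{equation}
where $A$ is a real polynomial of degree at most $p$, with $A(0)=1$ and no zeros in $\overline\D$. Without feedback, this member minimizes capacity at all large powers~\cite{DC}.

\begin{thm}\label{thm:maxent}
Let $S$ be given by \eqref{eq:AR} with $A$ nonconstant, and let $P>0$. Then $S$ minimizes $\CFB(P,\cdot)$ over $\mathcal S_p(S)$ if and only if its optimal filter is a polynomial of degree at most $p$. This happens for at most $2^p-1$ values of $P$, and for no value of $P$ when $p=1$.
\end{thm}

We need two lemmas. The first is a version of Kim's optimality conditions~\cite[Section~IV]{Kim} for polynomial filters, and we include its short proof. The second is proved in Appendix~\ref{app:stability}.

\begin{lem}\label{lem:KKT}
Let $S$ be a spectrum. Let $B\ne0$ be a polynomial filter such that $1+B$ has no zeros on $\T$, and put $P=\int|B|^2S\,d\mu$. For $\kappa\in\R$, define
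$$
f_\kappa=\frac1{1+B}-\kappa\overline BS.
$$
\begin{enumerate}[(i)]
\item If $B$ has rate $\CFB(P,S)$, then $f_\kappa$ is causal for some $\kappa$.
\item If $f_\kappa$ is causal for some $\kappa$ with $\kappa|1+B|^2S\ge1$, then $B$ has rate $\CFB(P,S)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), consider the polynomial filters of degree at most $N$, where $N\ge\deg B$. On this space the rate is smooth near $B$, and the power has a nonzero gradient at $B$. So there is a Lagrange multiplier $\kappa$ with $\re\int Ef_\kappa\,d\mu=0$ for every $E$ in the space. Taking $E=B$ shows that $\kappa$ does not depend on $N$. The Fourier coefficients of $f_\kappa$ are real, so taking $E=z^k$ for all $k\ge1$ shows that $f_\kappa$ is causal.

For (ii), let $B+E$ be a polynomial filter of power at most $P$. Causality gives $\int Ef_\kappa\,d\mu=0$. Using this, $\log y\le y-1$, and the hypothesis on $\kappa$, we obtain
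\begin{align*}
\int\log\frac{|1+B+E|^2}{|1+B|^2}\,d\mu
&\le\int\Bigl(2\re\frac E{1+B}+\frac{|E|^2}{|1+B|^2}\Bigr)d\mu\\
&\le\kappa\int\bigl(2\re(E\overline B)+|E|^2\bigr)S\,d\mu\\
&=\kappa\int\bigl(|B+E|^2-|B|^2\bigr)S\,d\mu\le0.
\end{align*}
Lemma~\ref{lem:known}(i) completes the proof.
\end{proof}

\begin{lem}\label{lem:stability}
Let $S$ be rational, nonconstant and bounded away from zero, and let $B$ be its optimal filter at power $P$. Suppose that filters $B_j$ have rate at least $\CFB(P,S)$ and satisfy $\int|B_j|^2S\,d\mu\to P$. Then $B_j\to B$ in $\mathcal H^2$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:maxent}]
Let $B$ be the optimal filter for $S$. If $B$ is a polynomial of degree at most $p$, then $\int|B|^2S'\,d\mu$ is the same for all $S'\in\mathcal S_p(S)$. The rate of $B$ does not depend on the noise, so $\CFB(P,S')\ge\CFB(P,S)$. For the rest of the proof, assume that $S$ is a minimizer.

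\medskip
\textbf{Step 1:} \emph{$|B|^2$ is a trigonometric polynomial of degree at most $p$.} Fix $k>p$, and put $\delta(e^{i\theta})=\cos k\theta$. For small $|\varepsilon|$, the spectrum $S+\varepsilon\delta$ lies in $\mathcal S_p(S)$ and is rational, nonconstant and bounded away from zero. Let $B_\varepsilon$ be its optimal filter at power $P$. These filters are bounded in $\mathcal H^2$, and their rates are at least $\CFB(P,S)$. Since $\CFB(\cdot,S)$ is strictly increasing,
$$
\int|B_\varepsilon|^2S\,d\mu\ \ge\ P\ \ge\ \int|B_\varepsilon|^2(S+\varepsilon\delta)\,d\mu.
$$
Therefore $\varepsilon\int|B_\varepsilon|^2\delta\,d\mu\le0$, and $\int|B_\varepsilon|^2S\,d\mu\to P$ as $\varepsilon\to0$. By Lemma~\ref{lem:stability}, $B_\varepsilon\to B$ in $\mathcal H^2$. Letting $\varepsilon$ tend to $0$ from both sides gives $\int|B|^2\delta\,d\mu=0$. As $|B|^2$ is even, this proves the claim.

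\medskip
\textbf{Step 2:} \emph{$B$ is a polynomial of degree at most $p$.} By Lemma~\ref{lem:known}(ii), the function $(|B|^2+\overline B)S$ is causal. Multiplying by $|A|^2/\sigma^2$ shows that the Fourier coefficients of $|B|^2+\overline B$ vanish below $-p$. By Step~1, so do those of $\overline B$. This proves the stated equivalence.

\medskip
\textbf{Step 3:} \emph{Counting the powers.} By Lemma~\ref{lem:known}(ii), $1+B$ has no zeros on $\T$. By strict monotonicity of capacity, $B$ has power exactly $P$. So Lemma~\ref{lem:KKT}(i) applies, and the rational function
$$
\frac1{1+B(z)}-\frac{\kappa\sigma^2B(1/z)}{A(z)A(1/z)}
$$
is causal. It has no poles on $\T$, and hence it has none in $\D$.

Let $\zeta\in\D$ be a zero of $1+B$. Then $\zeta\ne0$, and the pole of the first term at $\zeta$ must be canceled by the second term. Thus $1/\zeta$ is a zero of $A$ of at least the same multiplicity. By Jensen's formula,
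$$
\CFB(P,S)=\sum_{\zeta}\log\frac1{|\zeta|},
$$
where the zeros $\zeta\in\D$ are counted with multiplicity. The sum is nonempty because the capacity is positive. Since $A$ has at most $p$ zeros, the sum takes at most $2^p-1$ values. Each value corresponds to at most one $P$.

\medskip
\textbf{Step 4:} \emph{The case $p=1$.} Here $B=b_1z$. With $N_0=\int S\,d\mu$, we have $P=b_1^2N_0$ and
$$
\CFB(P,S)=\log|b_1|=\tfrac12\log(P/N_0).
$$
But by Jensen's inequality, a white input without feedback achieves
$$
\frac12\int\log\Bigl(1+\frac PS\Bigr)d\mu\ge\frac12\log\Bigl(1+\frac P{N_0}\Bigr).
$$
This is a contradiction.
\end{proof}

\section{Explicit Worst-Case Noise under a Lag-One Constraint}\label{sec:example}
Theorem~\ref{thm:maxent} shows that a nonwhite AR(1) noise is never the worst under a lag-one constraint. We now identify the worst noise at large power. We normalize the variance to $1$. Replacing $z$ by $-z$ reverses the sign of the lag-one covariance and preserves capacity, so we take that covariance to be negative.

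\begin{pr}\label{pr:example}
Let $0<\rho<1$, and let $\mathcal S$ be the set of spectra with variance $1$ and lag-one covariance $-\rho$. For $P>(1-\rho)/2$, define $x,b\in(0,1)$ by
\begin{equation}\label{eq:x}
Px^2(1+2\rho x+x^2)=1-\rho^2,\qquad b=\frac{x+\rho}{1+\rho x}.
\end{equation}
Suppose that
\begin{equation}\label{eq:cond}
(1-x^2)(1+bx)(1+b+bx)^2\ge(1+b)^2(1+2bx),
\end{equation}
which holds for all sufficiently large $P$. Then $\min_{S\in\mathcal S}\CFB(P,S)=-\log x$. The unique minimizer is the AR(2) spectrum
$$
S^\star(z)=\frac{\sigma^2}{|1-xz|^2\,|1+bz|^2},\qquad
\sigma^2=\frac{(1-x^2)(1-b^2)(1+bx)}{1-bx}.
$$
\end{pr}

\begin{proof}
As $P\to\infty$, we have $x\to0$ and $b\to\rho$. The left side of \eqref{eq:cond} minus the right side is $b(1-b^2)x+O(x^2)$. So \eqref{eq:cond} holds for large $P$.

The Yule--Walker equations show that $S^\star$ has variance $1$ and lag-one covariance $(x-b)/(1-bx)=-\rho$. Thus $S^\star\in\mathcal S$. Define
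$$
B(z)=-\frac{z(1+bz)}{x(1+bx)},\qquad c=\frac b{1+bx}.
$$
Then $1+B(z)=(1-z/x)(1+cz)$ with $0<c<b<1$. By Jensen's formula, $B$ has rate $-\log x$. Its power is
$$
\int|B|^2S^\star\,d\mu=\frac{\sigma^2}{x^2(1+bx)^2(1-x^2)}=\frac{1-b^2}{x^2(1-b^2x^2)}=\frac{1-\rho^2}{x^2(1+2\rho x+x^2)}=P.
$$
Since $|B|^2$ is a trigonometric polynomial of degree one, $B$ has power $P$ under every $S\in\mathcal S$. Hence $\CFB(P,S)\ge-\log x$ for all $S\in\mathcal S$.

To prove equality at $S^\star$, we check the hypotheses of Lemma~\ref{lem:KKT}(ii). On $\T$,
$$
\frac1{1+B}=\frac{-x}{(z-x)(1+cz)},\qquad
\overline BS^\star=\frac{-\sigma^2}{x(1+bx)(z-x)(1-xz)(1+bz)}.
$$
The only pole of either expression in $\overline\D$ is at $z=x$. The residues there are $-x/(1+cx)$ and $-xP$, respectively. So $f_\kappa$ is causal for $\kappa=1/(P(1+cx))$. Moreover, because $0<c<b<1$,
$$
|1+B|^2S^\star=\frac{\sigma^2}{x^2}\,\frac{|1+cz|^2}{|1+bz|^2}
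\ge\frac{\sigma^2(1+c)^2}{x^2(1+b)^2}
=P\,\frac{(1-x^2)(1+b+bx)^2}{(1+b)^2}.
$$
Since $1+cx=(1+2bx)/(1+bx)$, condition \eqref{eq:cond} says exactly that the last expression is at least $1/\kappa$. Therefore $\CFB(P,S^\star)=-\log x$.

Finally, let $S\in\mathcal S$ be any minimizer. Then $B$ achieves capacity for $S$ as well, and Lemma~\ref{lem:KKT}(i) provides a multiplier $\kappa'$. Subtracting the two causality conditions shows that $\overline B\Delta$ is causal, where $\Delta=\kappa'S-\kappa S^\star$. Since $B(0)=0$, the Fourier coefficients of $|B|^2\Delta$ vanish at all indices $k\le0$. This function is real, so it vanishes almost everywhere, and $\Delta=0$. Both spectra have variance $1$, so $S=S^\star$.
\end{proof}

For example, \eqref{eq:cond} holds for $\rho=1/2$ and $x=1/5$, which corresponds to $P\approx15.1$. The worst spectrum depends on $P$ however large the power is, because one of its autoregressive roots is $x=e^{-\CFB}$.

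\section{Conclusion}\label{sec:conclusion}
The Chen--Yanagi conjecture holds at every blocklength. It follows from a Minkowski inequality for feedback capacity with the best possible exponent (Theorem~\ref{thm:main}), which also holds for stationary noise and general linear channels (Corollary~\ref{co:stationary} and Proposition~\ref{pr:general}). The proof replaces the independent input by a matrix inner function, so that the noise enters only through the power constraint. The same principle shows that feedback changes the worst noise under covariance constraints (Theorem~\ref{thm:maxent} and Proposition~\ref{pr:example}).

Three questions are not settled here. We have not characterized equality in \eqref{eq:Mink}. We have found the worst spectrum only for $p=1$ and under condition \eqref{eq:cond}, so small powers and longer lags remain open. Finally, our proof uses Gaussianity throughout, and we do not know whether \eqref{eq:Mink} has an analogue for sums of independent non-Gaussian noises.

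\section*{Appendices}
\appendix
\section{Proof of Proposition~\ref{pr:general}}\label{app:general}
\begin{proof}
Write $C=C_{\Lambda,\mathcal L}$. The maximum defining $C$ is attained by compactness. It is nonnegative, so $K_Y\succ0$ at a maximizer. Since $\Lambda\ne0$, adding $\varepsilon I$ to $K_V$ then increases $\det K_Y$. Hence $C$ is strictly increasing in $P$.

A matrix filter now takes values in $\mathbb C^{m\times n}$ and satisfies $\sB(0)\in\mathcal L+i\mathcal L$. In \eqref{eq:RP}, replace $\det(I+\sB)$ by $\det(I+\Lambda\sB)$. This class of filters is closed under multiplication by complex scalars, and $\re\sB(0)\in\mathcal L$. The proofs of Lemmas~\ref{lem:average} and~\ref{lem:scale} therefore apply with $I+\Lambda\sB$ in place of $I+\sB$. Only the construction of Lemma~\ref{lem:lift} has to change.

Let $(K_V,B)$ be a maximizer. Put $H=K^{1/2}$, $G=K_Y^{1/2}$ and $\phi=G^{-1}(I+\Lambda B)H$. Then
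$$
G(I-\phi\phi^{\top})G=\Lambda K_V\Lambda^{\top},
$$
so $\phi$ is a contraction. Define $U_1$, $U_2$, $s_j$, $\theta_j$ and $\Theta$ as in \eqref{eq:Theta}. Set $d_j=(1-s_j^2)^{1/2}$ and $e_j(z)=d_jz/(1+s_jz)$, with $e_j=0$ when $s_j=1$. Then
$$
\theta_j=s_j+d_je_j,\qquad e_j(0)=0,\qquad\int|e_j|^2\,d\mu\le1.
$$
The matrix $L=GU_1\diag(d_j)$ satisfies $LL^{\top}=\Lambda K_V\Lambda^{\top}$. By Douglas's lemma~\cite{Douglas}, $L=\Lambda K_V^{1/2}Q$ for some real contraction $Q$. Define
$$
\sB(z)=B+K_V^{1/2}Q\diag(e_j(z))U_2^{\top}H^{-1}.
$$
Then $\sB(0)=B$ and $(I+\Lambda\sB)H=G\Theta$, which gives $\cR(\sB)=C(P,K)$. Also,
$$
\int\sB K\sB^*\,d\mu\preceq BKB^{\top}+K_V^{1/2}QQ^{\top}K_V^{1/2}\preceq K_X,
$$
so $\cP(\sB,K)\le P$. Lemma~\ref{lem:average} and strict monotonicity force $\cP(\sB,K)=P$. Thus Theorem~\ref{thm:filter} holds for $C$. The proofs of Proposition~\ref{pr:support} and Theorem~\ref{thm:main} then apply without change.
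\end{proof}

\section{Proof of Lemma~\ref{lem:stability}}\label{app:stability}
\begin{proof}
The spectrum $S$ is continuous and positive, so $(B_j)$ is bounded in $\mathcal H^2$. It suffices to show that every subsequence has a further subsequence converging to $B$. We may therefore assume that $B_j$ converges weakly to a filter $B_\infty$, and that $|B_j|^2\,d\mu$ converges weak-star to an even measure $\nu$.

For continuous $g\ge0$, weak lower semicontinuity gives $\int g\,d\nu\ge\int g|B_\infty|^2\,d\mu$. So the absolutely continuous part of $\nu$ has density $|B_\infty|^2+v$ for some even $v\ge0$. The measures $|1+B_j|^2\,d\mu$ then converge weak-star to a measure $\omega$ whose absolutely continuous part has density $|1+B_\infty|^2+v$.

Szeg\H{o}'s theorem~\cite[Chapter~2]{Simon} states that a finite positive measure $\omega$ whose absolutely continuous part has density $w$ satisfies
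$$
\exp\int\log w\,d\mu=\inf\Bigl\{\int|q|^2\,d\omega:\ q\text{ a polynomial with }q(0)=1\Bigr\}.
$$
The right side is an infimum of weak-star continuous functions of $\omega$, so it is upper semicontinuous. Consequently,
$$
\frac12\int\log\bigl(|1+B_\infty|^2+v\bigr)\,d\mu\ge\limsup_{j\to\infty}\int\log|1+B_j|\,d\mu\ge\CFB(P,S).
$$
The pair $(vS,B_\infty)$ has power at most $\int S\,d\nu=P$, so it maximizes \eqref{eq:Kim}. By Lemma~\ref{lem:known}(ii), $B_\infty=B$.

Finally, $\int|B|^2S\,d\mu=P$ because $\CFB(\cdot,S)$ is strictly increasing. Thus $B_j\to B$ weakly in $L^2(S\,d\mu)$ and the norms converge, so the convergence is strong. This norm is equivalent to the $\mathcal H^2$ norm.
\end{proof}

\end{document}
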